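\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{The blow-up lemma for degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much of the blow-up lemma survives when bounded maximum degree is replaced by bounded degeneracy. Let $G$ be an $(\eps,\delta)$-super-regular $k$-partite graph whose parts have large size $n$, and let $H$ be a $d$-degenerate $k$-partite graph with maximum degree $\Delta$. We prove that, for some $c=c(k,d,\delta)>0$, the graph $H$ embeds into $G$ even as a spanning subgraph if $\Delta\leq\exp(\eps^{-c})$. If $\Delta\leq \eps\sqrt n$, it is enough to have $\exp(-\eps^{-c})n$ spare vertices in each part, and if $\Delta\leq\eps n$, then $\eps^c n$ spare vertices are enough. All three statements are tight up to the value of $c$. In particular, the spanning blow-up lemma with $\eps$ independent of $\Delta$ fails for $2$-degenerate graphs, while the almost spanning one holds with no bandwidth condition. This settles a problem raised by B\"ottcher, Taraz and W\"urfl and by Lee.
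\end{abstract}

\maketitle

\section{Introduction}

The blow-up lemma is the main tool for turning a regular partition of a graph into a spanning subgraph; see \cite{Kom99,KO09} for surveys of its applications. To state it, we fix some terminology. Throughout the paper, $G$ is a $k$-partite graph with parts $V_1,\dots,V_k$ of size $n$, and $H$ is a $k$-partite graph with parts $X_1,\dots,X_k$. An \emph{embedding} of $H$ into $G$ is an injective homomorphism which sends each $X_i$ into $V_i$. We call $G$ \emph{$(\eps,\delta)$-dense} if $e(A,B)\geq\delta|A||B|$ whenever $A$ and $B$ are subsets of different parts and $|A|,|B|\geq\eps n$. It is \emph{$(\eps,\delta)$-super-regular} if, in addition, every vertex has at least $\delta n$ neighbours in each part other than its own. (Pairs of parts which $H$ does not use can be made complete, so this setting covers every reduced graph on $k$ vertices.)

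\begin{theorem}[Koml\'os--S\'ark\"ozy--Szemer\'edi \cite{KSS97}]\label{thm:KSS}
For all $k,\Delta\in\mathbb N$ and $\delta>0$ there is $\eps>0$ such that if $G$ is $(\eps,\delta)$-super-regular, $\Delta(H)\leq\Delta$ and $|X_i|\leq n$ for all $i$, then $H$ embeds into $G$.
\end{theorem}

Many sparse graphs have unbounded maximum degree, and one would like to know which weaker notions of sparseness suffice. A graph is \emph{$a$-arrangeable} if its vertices can be ordered so that, for every vertex $x$, the neighbours of $x$ which come after $x$ have altogether at most $a$ neighbours which do not come after $x$.

\begin{theorem}[B\"ottcher--Kohayakawa--Taraz--W\"urfl \cite{BKTW15}]\label{thm:BKTW}
For all $k,a\in\mathbb N$ and $\delta>0$ there is $\eps>0$ such that the following holds for large $n$. If $G$ is $(\eps,\delta)$-super-regular, $H$ is $a$-arrangeable, $\Delta(H)\leq\sqrt n/\log n$ and $|X_i|\leq n$ for all $i$, then $H$ embeds into $G$.
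\end{theorem}

A weaker and more natural condition is that $H$ is \emph{$d$-degenerate}, meaning that no subgraph of $H$ has minimum degree larger than $d$. B\"ottcher, Taraz and W\"urfl \cite{BTW16} brought up the possibility of a blow-up lemma for such graphs, and noted that it would imply the Burr--Erd\H os conjecture, which was open at the time. Lee proved an almost spanning version for graphs of small bandwidth.

\begin{theorem}[Lee \cite{Lee15}]\label{thm:Lee}
Let $k,d\in\mathbb N$, $\delta,\gamma>0$ and $0<\eps\leq(\delta/2)^{2k}$, and let $n$ be large. If $G$ is $(\eps^2,\delta)$-dense, $H$ is $d$-degenerate with bandwidth at most $n^{1-\gamma}$ and $|X_i|\leq(1-\eps)n$ for all $i$, then $H$ embeds into $G$.
\end{theorem}

He suggested that a linear bound on the maximum degree might be able to replace the bandwidth condition. Two other results are related. The blow-up lemma for degenerate graphs in \cite{ABHKP} assumes bounded maximum degree and lets $\eps$ depend on this bound. The packing theorem in \cite{ABHP19} allows large degrees, but requires every small set of vertices in the host graph to have the expected number of common neighbours, which super-regularity does not provide. This leaves the following problem.

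\begin{problem}\label{prob:main}
Does Theorem \ref{thm:BKTW} hold with degeneracy in place of arrangeability? Is there at least an almost spanning blow-up lemma for degenerate graphs of arbitrary bandwidth?
\end{problem}

We show that the first answer is no and the second is yes. More precisely, the amount of room that $H$ needs passes through three regimes as its maximum degree grows.

\begin{theorem}\label{thm:main}
For all $k,d\in\mathbb N$ and $\delta>0$ there are $c,\eps_0>0$ such that the following holds for all $0<\eps\leq\eps_0$ and $n,\Delta\in\mathbb N$. Let $G$ be $(\eps,\delta)$-super-regular and let $H$ be $d$-degenerate with $\Delta(H)\leq\Delta$. Then $H$ embeds into $G$ in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Delta\leq\eps n$, and $|X_i|\leq(1-\eps^c)n$ for all $i$.
\item $\Delta\leq\eps\sqrt n$, and $|X_i|\leq(1-\exp(-\eps^{-c}))n$ for all $i$.
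\item $\Delta\leq\min\{\eps\sqrt n,\exp(\eps^{-c})\}$, and $|X_i|\leq n$ for all $i$.
\end{enumerate}
\end{theorem}

Part (a) also holds, with different constants, when $G$ is only $(\eps,\delta)$-dense: deleting $\lfloor k\eps n\rfloor$ suitable vertices from each part makes $G$ $(2\eps,\delta/2)$-super-regular. Part (c) says that for degenerate graphs, Theorem \ref{thm:KSS} holds with $\eps=(\log\Delta)^{-C}$ as soon as $\Delta\geq 3$ and $n\geq\Delta^2(\log\Delta)^{2C}$, where $C=C(k,d,\delta)$. By comparison, the usual greedy argument gives up $\eps n$ possible images of a vertex for each of its neighbours, so it needs $\eps<1/\Delta$.

Each part of Theorem \ref{thm:main} is tight up to the value of $c$, already for $k=d=2$ and even under the two-sided notion of regularity.

\begin{theorem}\label{thm:lower}
For every sufficiently small $\eps>0$ there are arbitrarily large $n$ and $(n/4)$-regular bipartite graphs $G$ with parts of size $n$ which have the following properties. Between any two sets of size at least $\eps n$ in different parts, the density of $G$ is within $\eps$ of $1/4$, and yet $G$ fails to contain
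\begin{enumerate}[label=\textup{(\roman*)}]
\item some $2$-degenerate bipartite graph with maximum degree at most $\exp(\eps^{-5})$ and parts of size at most $(1-\exp(-\eps^{-5}))n$, and
\item some tree with maximum degree at most $\sqrt n$ and parts of size at most $(1-\eps^5)n$.
\end{enumerate}
\end{theorem}

Part (i) answers the first question in Problem \ref{prob:main}. Part (ii) is a quantitative form of the barrier at $\sqrt n$ found in \cite{BKTW15}.

\subsection{Connection to the Ramsey numbers of degenerate graphs}

Burr and Erd\H os \cite{BE75} conjectured that the Ramsey number of a $d$-degenerate graph is linear in its number of vertices. Kostochka and Sudakov \cite{KS03} and Fox and Sudakov \cite{FS09} obtained nearly linear bounds by applying dependent random choice from both sides. Lee \cite{Lee17} proved the conjecture, and recent work on the constant can be found in \cite{CL26,DS26}.

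Theorem \ref{thm:main}(a) contains the conjecture, by the argument of \cite{CRST83}. Indeed, the regularity lemma shows that every $2$-edge coloured complete graph of large order has a monochromatic $(\eps,1/3)$-dense $(d+1)$-partite subgraph with parts of linear size $n$. This subgraph contains every $d$-degenerate graph with at most $\eps n$ vertices. The Ramsey arguments themselves only use a small piece of the host graph, and the work in this paper lies in reaching the rest of it.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

We use the absorption method that Gir\~ao and Janzer \cite{GJ21} developed for monochromatic tilings. Let $Y$ be an independent set of low-degree vertices of $H$. Once its neighbours have been embedded, a vertex $y\in Y$ may sit anywhere in the common neighbourhood $C(y)$ of their images. So an uncovered vertex $z$ of $G$ can be absorbed by a chain of switches: move some $y_2$ to $z$, move some $y_1$ to the old place of $y_2$, and put a vertex $y_0$ which had no image at the old place of $y_1$. This is done in Subsection \ref{sec:absorption}. It requires $z$ to lie in many of the sets $C(y)$. Gir\~ao and Janzer arrange this by embedding the neighbours of $Y$ at random into a set given by dependent random choice.

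Their argument serves those $z$ which have many neighbours in the chosen set. In \cite{GJ21} the other vertices are passed on to another colour. We have no other colour, and there may be about $\eps n$ such vertices. We therefore need much more widely spread sets in which small tuples still have many common neighbours.

These sets are constructed in Subsection \ref{sec:safe}. Let $m$ be a small power of $1/\eps$. We take a random complete $k$-partite subgraph $T$ of $G$ with parts of size $O(\log m)$, and split $V(G)$ into cells according to adjacency to $T$. Dependent random choice would keep only the cells with the most neighbours in $T$. We keep $m^2$ further random cells in each part. Any few vertices of the resulting set $A_0$ still have many common neighbours in $T$, and this is enough to control their common neighbourhood in $G$. On the other hand, only $e^{-m}n$ vertices now have few neighbours in $A_0$. Each of these has many neighbours in a slightly larger set $A_\ell$ of the same kind. Different sets $A_\ell$ cannot be mixed, but they can be used at places of $H$ which are far apart. There are about $n/\Delta^2$ such places, which is enough if $\Delta\leq e^{m/3}$.

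In Subsection \ref{sec:process} we embed almost all of $H$ by a random greedy process. Vertices with many descendants go into the sets $A_\ell$, and we control them by a change of measure adapted from \cite{Lee17}. The other vertices look ahead to their neighbours as in \cite{KSS97}. In Subsection \ref{sec:popular} we show that the outcome can absorb the uncovered vertices, and in Subsection \ref{sec:complete} we finish the proof.

\medskip
\noindent\textbf{Notation and remarks.} For a set or sequence $Q$ of vertices of $G$, we write $N(Q)$ for its common neighbourhood, with $N(\emptyset)=V(G)$. Logarithms are natural unless a base is shown.

In Section \ref{sec:proof} we fix $k\geq2$, $d\geq 1$ and $\delta\leq1/2$, which is no loss of generality, and put $D=8kd$. Constants, including those in $O(\cdot)$, depend only on $k$, $d$ and $\delta$. We use parameters
\[
1/m\gg\rho\gg\sigma\gg\eta\gg1/M\gg\mu\gg1/L\gg\eps .
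\]
This means that each of $\rho,\dots,1/L$ is a sufficiently large constant power of the one before it, and that $\eps$ is at most a sufficiently large constant power of $1/L$. Thus $L=m^{O(1)}$, and we can take $m=\lfloor\eps^{-2c}\rfloor$ for a small constant $c>0$. This is the $c$ in Theorem \ref{thm:main}. By the choice of $\eps_0$, we may assume that $m$ is large. An event holds \emph{with high probability} if its probability tends to $1$ as $m\to\infty$.

We also fix $G$, $H$ and $\Delta$ as in one of the three cases of Theorem \ref{thm:main}. In every case $\Delta\leq\eps n$, so $n\geq1/\eps$. After adding isolated vertices to $H$, all the $X_i$ have the largest size that the case allows, which is at least $n/2$.

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}

A \emph{random $i$-tuple} is a sequence of at most $D$ independent vertices, each uniformly distributed in a prescribed part other than $V_i$.

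\begin{lemma}\label{lem:dense}
Let $U\subset V_i$. If $|U|\geq\eps n$, then each other part has fewer than $\eps n$ vertices with fewer than $\delta|U|$ neighbours in $U$. If $|U|\geq\delta^{-D}\eps n$ and $Q$ is a random $i$-tuple, then $\Prob(|N(Q)\cap U|<\delta^D|U|)\leq D\eps$.
\end{lemma}

\begin{proof}
The first assertion holds since $G$ is $(\eps,\delta)$-dense. For the second, reveal the vertices of $Q$ one at a time and apply the first assertion to their current common neighbourhood in $U$.
\end{proof}

We use the Chernoff bound in the form $\Prob(\mathrm{Bin}(b,p)\leq pb/2)\leq e^{-pb/8}$ (see \cite{AS}). We also use the following standard fact. If each term of a sequence of indicator variables equals $1$ with probability at least $p$ given the past, then the sequence dominates a sequence of independent Bernoulli variables with mean $p$.

In an acyclic orientation of $H$, the in-neighbours of a vertex $x$ are its \emph{parents} and the out-neighbours are its \emph{children}. We write $P(x)$ for the set of parents. If there is a directed path from $x$ to $x'$, possibly of length zero, then $x$ is an \emph{ancestor} of $x'$ and $x'$ is a \emph{descendant} of $x$. The layers in the next proof come from \cite{Lee17}.

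\begin{lemma}\label{lem:orient}
There are an acyclic orientation of $H$ and sets $Y\subset S\subset V(H)$ with the following properties.
\begin{enumerate}
\item Every vertex has at most $D$ parents.
\item No vertex of $Y$ has a child, and each $Y_i=Y\cap X_i$ has size $\lceil\sigma n\rceil$.
\item $|S|\leq\rho^2n$, and $P(x)\subset S$ for every $x\in S$.
\item Every vertex outside $S$ has at most $1/\sigma$ descendants.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $e(H)\leq dk|X_1|$, at most $|X_1|/4$ vertices have degree larger than $D$. So we can greedily choose an independent set $Y$ of vertices of degree at most $D$ which has $\lceil\sigma n\rceil$ vertices in each part. Direct all edges meeting $Y$ towards $Y$.

Let $H'=H-Y$ and $Z_0=V(H')$, and let $Z_{j+1}$ consist of the vertices of $Z_j$ with more than $4d$ neighbours in $Z_j$. By degeneracy, $|Z_{j+1}|\leq|Z_j|/2$. Give a vertex of $X_i\cap(Z_j\setminus Z_{j+1})$ the rank $(j,i)$, and direct each edge of $H'$ towards the endpoint of lexicographically smaller rank. Then every vertex of $H'$ has at most $4d$ parents, so (1) and (2) hold.

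Let $J=\lceil\log_2(2k/\rho^2)\rceil$. A directed path in $H'$ which starts outside $Z_J$ has at most $kJ$ vertices. Hence every vertex of $H'$ has at most $K=(5d)^{kJ}=\rho^{-O(1)}$ ancestors outside $Z_J$. Let $S$ consist of $Z_J$, the ancestors of vertices in $Y$, and the vertices with more than $1/\sigma$ descendants in $H'$. Each of these three sets is closed under taking parents, and (4) holds. By double counting, the third set has at most $\sigma Kkn$ vertices outside $Z_J$. Therefore
\[
|S|\leq\rho^2n/2+(DK+1)|Y|+\sigma Kkn\leq\rho^2n.\qedhere
\]
\end{proof}

Fix such an orientation and such sets. Order $V(H)$ so that parents come before their children and $S$ is an initial segment. If $x\in X_i$ and a map $\phi$ into $V(G)$ is defined on $P(x)$, let
\[
C(x)=V_i\cap N(\phi(P(x))).
\]

\begin{definition}
A \emph{greedy process} visits the vertices of $H$ in order. On reaching $x\in X_i$, it specifies a \emph{cost} $w(x)\geq1$. It then either stops, or picks $\phi(x)$ uniformly from a \emph{list} of at least $n/w(x)$ vertices of $V_i$. The cost, the list and the decision to stop are functions of the earlier choices. If $x$ is never reached, we put $w(x)=0$.
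\end{definition}

Let $X\subset V(H)$ and let $\mathcal E$ be a set of maps $X\to V(G)$ which respect the parts. Multiplying conditional probabilities, we see that every greedy process satisfies
\begin{equation}\label{eq:spread}
\Prob\big(\phi|_X\in\mathcal E\text{ and }w(x)\leq L\text{ for all }x\in X\big)\leq L^{|X|}\cdot\frac{|\mathcal E|}{n^{|X|}}.
\end{equation}

The next lemma says that if the cost of each vertex would be small for uniformly distributed parents, then it is small in the process itself. It is a variant of the main estimate in Lee's proof of the Burr--Erd\H os conjecture \cite{Lee17}.

\begin{lemma}\label{lem:moment}
Consider a greedy process. Suppose that for each $x$ there is a non-negative function $F_x$ such that $w(x)\leq F_x(\phi|_{P(x)})$ whenever $x$ is reached. Suppose also that $\E[F_x^{4D}]\leq M^{2D}$ when the parents of $x$ are mapped independently and uniformly into their parts. Then $\E[w(x)^{2D}]\leq M^{2D}$ for every $x$.
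\end{lemma}

\begin{proof}
For $I\subset V(H)$, modify the process as follows. For each $v\in I$, choose in advance a vertex $\zeta_v$ uniformly from the part corresponding to $v$, independently for different $v$. When the process is about to pick $\phi(v)$, set $\phi(v)=\zeta_v$ if $\zeta_v$ is in the list, and stop otherwise. Write $\E_I$ for expectation in this process. We show by induction along the order that $\E_I[w(x)^{2D}]\leq M^{2D}$ for all $I$.

Let $I'=I\cup P(x)$, and consider a sequence of choices which leads to $x$ being reached. Its probability in the $I$-process is at most $\prod_{v\in P(x)}w(v)$ times its probability in the $I'$-process. In the $I'$-process, $w(x)$ is at most the value of $F_x$ at the independent uniform vertices $\zeta_v$ with $v\in P(x)$. As $|P(x)|\leq D$, H\"older's inequality and the induction hypothesis give
\begin{align*}
\E_I[w(x)^{2D}]&\leq\E_{I'}\Big[w(x)^{2D}\prod_{v\in P(x)}w(v)\Big]\\
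&\leq\E_{I'}[w(x)^{4D}]^{1/2}\prod_{v\in P(x)}\E_{I'}[w(v)^{2D}]^{1/(2D)}\leq M^D\cdot M^D.\qedhere
\end{align*}
\end{proof}

\subsection{The absorption process}\label{sec:absorption}

In this subsection we are in case (b) or (c). We describe a kind of homomorphism whose failures of injectivity can be repaired by switching. Given $\phi:V(H)\to V(G)$ and $z\in V(G)$, let
\[
Y(z)=\{y\in Y:z\in C(y)\},
\]
and call $z$ \emph{popular} if $|Y(z)|\geq\sigma^2n$.

\begin{definition}\label{def:good}
A homomorphism $\phi:H\to G$ which respects the parts is \emph{good} if there is a set $Y^-\subset Y$ such that the following hold for every $i$.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{g:inj} $\phi$ is injective on $Y$ and on $V(H)\setminus Y^-$, and $|Y^-\cap Y_i|\leq4\eta n$.
\item\label{g:dist} If $F\subset V_i$ and $|F|\geq\eta n$, then all but at most $\mu n$ vertices $y\in Y_i$ satisfy $|C(y)\cap F|\geq\sigma|F|$.
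\item\label{g:start} Every $y\in Y^-\cap Y_i$ satisfies $|C(y)\cap\phi(Y_i)|\geq\sigma^2n$.
\item\label{g:pop} All but at most $2e^{-m}n$ vertices of $G$ are popular.
\item\label{g:all} In case \textup{(c)}, $|Y(z)|\geq2e^{-m}n$ for every $z\in V(G)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:absorb}
If there is a good homomorphism, then $H$ embeds into $G$.
\end{lemma}

\begin{proof}
Place each $x\notin Y^-$ at $\phi(x)$, and leave the vertices of $Y^-$ unplaced. We shall only place or move vertices $y\in Y$, and always to a vacant vertex of $C(y)$. The set $Y$ is independent and every neighbour of $y$ is a parent of $y$, so we always have an embedding of the placed vertices. The map $\phi$ and the sets $C(y)$ and $Y(z)$ keep their original meaning. We treat each $i$ separately.

We first arrange that $V_i$ has at least as many vacant popular vertices as $Y_i$ has unplaced vertices. In case (b) this already holds by \ref{g:pop}, because $n-|X_i|\geq\exp(-\eps^{-c})n\geq2e^{-m}n$. In case (c), use \ref{g:pop} and \ref{g:all} to choose distinct vertices $y_z\in Y(z)$ for the unpopular $z\in V_i$. While some unpopular $z\in V_i$ is vacant, put $y_z$ there, vacating its old place if it had one. Each $y_z$ is used at most once, so this ends. All vacant vertices of $V_i$ are then popular, and there are enough of them since $|X_i|\leq n$.

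Now take the unplaced vertices $y_0\in Y_i$ one by one. Call a vertex of $Y_i\setminus Y^-$ \emph{fresh} if it has not been moved. We move two vertices for each $y_0$, so at most $12\eta n+2e^{-m}n\leq13\eta n$ vertices of $Y_i$ are ever not fresh.

Given $y_0$, choose a vacant popular $z\in V_i$ and let $F=\phi(Y(z))$. Then $|F|\geq\sigma^2n$. By \ref{g:start} and \ref{g:dist}, at least $(\sigma^2-\mu)n$ vertices $y_1\in Y_i$ satisfy
\[
\phi(y_1)\in C(y_0)\qquad\text{and}\qquad|C(y_1)\cap F|\geq\sigma^3n.
\]
Choose a fresh one. Then choose a fresh $y_2\in Y(z)\setminus\{y_1\}$ with $\phi(y_2)\in C(y_1)$. Both choices are possible as $\eta\ll\sigma$. Move $y_2$ to $z$, move $y_1$ to $\phi(y_2)$, and put $y_0$ at $\phi(y_1)$. The only change to the set of vacant vertices is that $z$ has left it, so we can continue until everything is placed.
\end{proof}

\subsection{Constructing the safe sets}\label{sec:safe}

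We say that a vertex $z$ \emph{sees} a set $A\subset V(G)$ if $z$ has at least $\rho n$ neighbours in $A\cap V_j$ for every part $V_j$ other than its own. The following lemma is our form of dependent random choice.

\begin{lemma}\label{lem:safe}
There are sets $B,A_0,A_1,\dots,A_q\subset V(G)$, with $q\leq1/\rho$ and $B\subset A_0\subset A_\ell$ for all $\ell$, such that the following hold.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{s:size} Each $B_i=B\cap V_i$ satisfies $\eta^2n\leq|B_i|\leq2\eta n$.
\item\label{s:moment} Let $f_i(Q)=n/|N(Q)\cap B_i|$ if one of the sets $A_\ell$ contains all vertices of $Q$, and let $f_i(Q)=0$ otherwise. For every random $i$-tuple $Q$, the variable $f_i(Q)$ is finite and $\E[f_i(Q)^{4D}]^{1/(4D)}\leq\sqrt M/4$.
\item\label{s:see} All but at most $e^{-m}n$ vertices see $A_0$, and every vertex sees at least one of $A_1,\dots,A_q$.
\end{enumerate}
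\end{lemma}

\begin{proof}
Let $s=\lceil48D\delta^{-D}\log m\rceil$ and $t=\lfloor\delta^Ds/4\rfloor$. Then $t\geq4D$ and $s/t=O(1)$. Since $s=O(\log m)$, we may assume that $\rho\leq(\delta/2)^{k^2s}$.

Fix sets $R_i\subset V_i$ of size $\lceil\eta n\rceil$. We choose sequences $T_1\in V_1^s,\dots,T_k\in V_k^s$ in this order, one entry at a time. At any moment, let $U_j$ be the set of vertices of $R_j$ adjacent to all entries chosen so far outside $V_j$. Each entry of $T_i$ is picked uniformly from those vertices of $U_i$ which have at least $\delta|U_j|$ neighbours in $U_j$ for every $j\neq i$. Then $|U_j|\geq\delta^{ks}\eta n\geq\eta^2n$ at all times. By Lemma \ref{lem:dense}, each choice excludes at most $k\eps n\leq\delta^D|U_i|/2$ vertices of $U_i$. In particular, every outcome $T=(T_1,\dots,T_k)$ has probability at most $(2/(\eta^2n))^{ks}$.

Let $B_i$ be the final value of $U_i$, so that \ref{s:size} holds. The set $B_i$ is determined by the sequences $T_j$ with $j\neq i$. It contains every entry of $T_i$, because entries in different parts are adjacent. Call a set or sequence $Q$ of at most $D$ vertices outside $V_i$ \emph{$i$-witnessed} if at least $t$ of the $s$ entries of $T_i$ lie in $N(Q)$. Let $g_i(Q)=n/|N(Q)\cap B_i|$ if $Q$ is $i$-witnessed and $g_i(Q)=0$ otherwise. This is always finite.

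\medskip
\noindent\emph{Claim 1.} With high probability, $T$ is such that $\E_Q[g_i(Q)^t]\leq\eta^{-4ks}$ for all $i$ and all random $i$-tuples $Q$.

\smallskip
\noindent\emph{Proof of Claim 1.} Fix a value of $Q$ and the sequences $T_j$ with $j\neq i$. At most $2^s|N(Q)\cap B_i|^tn^{s-t}$ sequences in $V_i^s$ have at least $t$ entries in $N(Q)\cap B_i$. So the sum of $g_i(Q)^t$ over all possible outcomes $T$ is at most $2^sn^{ks}$. Hence
\[
\E_T[g_i(Q)^t]\leq2^s(2/\eta^2)^{ks}\leq\eta^{-3ks}.
\]
There are $O(1)$ choices for $i$ and the parts from which $Q$ is drawn, so the claim follows by averaging over $Q$ and applying Markov's inequality. $\Box$

\medskip
\noindent\emph{Claim 2.} A random $i$-tuple $Q$ which is independent of $T$ fails to be $i$-witnessed with probability at most $2m^{-3D}$.

\smallskip
\noindent\emph{Proof of Claim 2.} Condition on $T_1,\dots,T_{i-1}$. The set $U_i$ does not change while $T_i$ is chosen. By Lemma \ref{lem:dense}, with probability at least $1-D\eps$ we have $|N(Q)\cap U_i|\geq\delta^D|U_i|$ at this stage. Given such a $Q$, each entry of $T_i$ lands in $N(Q)$ with conditional probability at least $\delta^D/2$. So fewer than $t$ entries do so with probability at most $e^{-\delta^Ds/16}\leq m^{-3D}$. $\Box$

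\medskip
Call a set $A$ \emph{safe} if, for every $i$, every set of at most $D$ vertices of $A\setminus V_i$ is $i$-witnessed. Split each part into at most $2^{ks}$ \emph{cells}, where two vertices share a cell if they are adjacent to the same entries of $T$. A safe set stays safe if we add the cells of its vertices. It also stays safe if we add $B$, since each vertex of $B\setminus V_i$ is adjacent to all entries of $T_i$.

Pick $m^2$ vertices from each part, uniformly and independently of each other and of $T$. Let $A_0$ be the union of $B$ and their cells. For $\mathbf u\in V_1\times\dots\times V_k$, let $A(\mathbf u)$ be the union of $A_0$ and the cells of the entries of $\mathbf u$. If $\mathbf u$ is also uniformly random, then Claim 2 and a union bound over $O(m^{2D})$ tuples show that the $k(m^2+1)$ chosen vertices form a safe set with probability $1-O(m^{-D})$. In that case $A(\mathbf u)$ is safe. By Markov's inequality, with high probability $T$ and $A_0$ are such that
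\begin{equation}\label{eq:unsafe}
A(\mathbf u)\text{ is unsafe for fewer than }(\delta n/2)^k\text{ values of }\mathbf u.
\end{equation}

For $z\notin V_j$, call $u\in V_j$ \emph{useful} for $z$ if the cell of $u$ contains at least $\rho n$ neighbours of $z$. At most $2^{ks}\rho n\leq\delta n/2$ neighbours of $z$ in $V_j$ are not useful, so at least $\delta n/2$ vertices of $V_j$ are useful. Thus $z$ fails to see $A_0$ with probability at most $k(1-\delta/2)^{m^2}$. So with high probability at most $e^{-m}n$ vertices fail to see $A_0$.

Fix an outcome which has this property and satisfies \eqref{eq:unsafe} and the conclusion of Claim 1. Let $A_1,\dots,A_q$ be the distinct safe sets of the form $A(\mathbf u)$. Then $q\leq2^{k^2s}\leq1/\rho$. Every vertex sees $A(\mathbf u)$ for at least $(\delta n/2)^k$ values of $\mathbf u$, so \eqref{eq:unsafe} gives \ref{s:see}. Finally, all of $A_0,\dots,A_q$ are safe, so $f_i\leq g_i$ and
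\[
\E[f_i(Q)^{4D}]^{1/(4D)}\leq\E[g_i(Q)^t]^{1/t}\leq\eta^{-4ks/t}=\eta^{-O(1)}\leq\sqrt M/4.\qedhere
\]
\end{proof}

Fix these sets. Note that \ref{s:see} implies $|A_0\cap V_i|\geq\rho n$ for every $i$.

\subsection{Embedding almost all vertices}\label{sec:process}

We first give each $x\in S$ a label $\ell(x)\in\{0,\dots,q\}$, which tells us the set $A_\ell$ that it will use. In case (a), all labels are $0$.

In cases (b) and (c), let $\Pi(y)$ be the set of parents of $y$ together with their parents. Two vertices $y,y'\in Y$ \emph{conflict} if $\Pi(y)\cap\Pi(y')\neq\emptyset$, or if some vertex has a parent in $P(y)$ and a parent in $P(y')$. Each vertex conflicts with at most
\[
(D+D^2)(\Delta+\Delta^2)+D^2\Delta^2\leq5D^2\Delta^2
\]
others. Let $b=\lceil\sigma^2n/\Delta^2\rceil$; since $\Delta\leq\eps\sqrt n$, we have $b\leq2\sigma^2n/\Delta^2$. A \emph{batch} is a set of $b$ vertices in one $Y_i$, no two of which conflict. As $q\leq1/\rho$ and $\sigma\ll\rho$, we can greedily choose disjoint batches $Y_{i,\ell}\subset Y_i$, for $i\in[k]$ and $\ell\in[q]$, whose union contains no conflicting pair. Give the label $\ell$ to the parents of the vertices in $Y_{i,\ell}$, and the label $0$ to the rest of $S$. Then in all three cases,
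\begin{equation}\label{eq:labels}
\text{at most one non-zero label occurs among the parents of any vertex.}
\end{equation}

We now define the process. It has two phases, and some vertices are \emph{released} between them. A vertex of $G$ is \emph{free} if it is not the image of an unreleased vertex chosen so far. When $x\in X_i$ is reached, we specify a \emph{pool} in $V_i$ and a list inside the pool. The cost $w(x)$ is $2n$ divided by the size of the pool. The process stops if the list contains less than half of the pool.

\smallskip
\noindent\emph{First phase.} For $x\in S$, the pool is $C(x)\cap A_{\ell(x)}$ and the list consists of its free vertices.

\smallskip
\noindent\emph{Between the phases.} In cases (b) and (c), release from each $Y_i$ the $\lceil3\eta n\rceil$ vertices $y$ with the largest values of $|C(y)\cap\phi(Y_i)|$, breaking ties by a fixed rule. In case (a), release nothing. Let $Y^-$ be the set of released vertices.

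For $x\in X_i\setminus S$, let $B(x)$ be the set of vertices of $B_i$ adjacent to the images of all parents of $x$ embedded so far. This set shrinks during the second phase. Call $x$ \emph{atypical} if $|B(x)|<\delta^D|B_i|$ at the end of the first phase. The descendants of these atypical vertices are \emph{endangered}. None of them lies in $S$.

\smallskip
\noindent\emph{Second phase.} Let $x\in X_i\setminus S$. If $x$ is endangered, the pool is $C(x)\cap B$ and the list consists of its free vertices.

Suppose that $x$ is not endangered. Call $x$ \emph{ordinary} if it has no endangered child and $C(x)\setminus B$ contains at least $\eta^2n$ free vertices. If $x$ is ordinary, these free vertices form the pool; otherwise the pool is $C(x)\cap B$. Call $v\in V_i$ \emph{prudent} if it has at least $\delta|B(x')|$ neighbours in $B(x')$ for every child $x'$ of $x$ which is not endangered. The list consists of the free prudent vertices of the pool.

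\smallskip
Every vertex which is reached and is not ordinary is called \emph{special}. In particular, the vertices reached in the first phase are special.

\begin{lemma}\label{lem:cost}
If a vertex outside $S$ is reached and is not endangered, then its pool has size at least $\eta^3n$, and at most $\eps n/\sigma$ vertices are not prudent for it. Moreover, every pool is non-empty, and $\E[w(x)^{2D}]\leq M^{2D}$ for every $x$.
\end{lemma}

\begin{proof}
Suppose that $x\notin S$ is not endangered. Then none of its parents outside $S$ is endangered, so they all pick prudent vertices. Hence $|B(x)|\geq\delta^{2D}\eta^2n\geq\eta^3n$ throughout the second phase. This gives the bound on the pool. Applying it to the children of $x$ which are not endangered, of which there are at most $1/\sigma$, and using Lemma \ref{lem:dense}, we get the bound on the vertices which are not prudent.

Now suppose that $x\in X_i$ is in $S$ or is endangered. Any parent of $x$ outside $S$ has an endangered child, so it is mapped into $B$. By \eqref{eq:labels}, all of $\phi(P(x))$ lies in a single set $A_\ell$. The pool of $x$ contains $C(x)\cap B$, so by \ref{s:moment} it is non-empty and $w(x)\leq2f_i(\phi(P(x)))$. Thus Lemma \ref{lem:moment} applies with $F_x=2\eta^{-3}+2f_i$ for every $x\in X_i$.
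\end{proof}

In particular, $\E[w(x)^2]\leq M^2$. Call $x$ \emph{wild} if one of its parents has cost larger than $L$, and \emph{tame} otherwise. By Markov's inequality,
\begin{equation}\label{eq:wild}
\Prob(x\text{ is wild})\leq DM^2/L^2.
\end{equation}
We also call a vertex $x\in S$ \emph{atypical} if it is reached and $|C(x)\cap A_0|<\delta^D\rho n$. (This does not affect which vertices are endangered.) By \eqref{eq:spread} and Lemma \ref{lem:dense}, any given vertex of $H$ is both tame and atypical with probability at most $D\eps L^D$. So each vertex is wild or atypical with probability at most $L^{-3/2}$, and with high probability
\begin{equation}\label{eq:few}
\text{at most $n/L$ vertices are wild or atypical.}
\end{equation}

The next lemma shows that the sets $C(x)$ are spread over the whole of $V_i$. A union bound over all subsets of $V_i$ is not available, since the sets $C(x)$ may all be determined by very few random choices.

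\begin{lemma}\label{lem:dist}
With high probability, the following holds for every $i$ and every $F\subset V_i$ with $|F|\geq\eta n$. At most $\mu n$ vertices $x\in X_i$ are reached and satisfy $|C(x)\cap F|<\sigma|F|$.
\end{lemma}

\begin{proof}
Let $r=2\lceil\delta^{-D}\log(2/\eta)\rceil=O(\log m)$. Consider a sequence of distinct vertices $x_1,\dots,x_r\in X_i$ with pairwise disjoint sets of parents. Call it \emph{poor} if all its vertices are reached and tame, and $C(x_1),\dots,C(x_r)$ leave at least $\eta n/2$ vertices of $V_i$ uncovered.

Suppose first that the parents are mapped independently and uniformly, and reveal the sets $C(x_a)$ in turn. While at least $\eta n/2$ vertices are uncovered, Lemma \ref{lem:dense} shows that the next set covers at least a $\delta^D$ proportion of them, except with probability at most $D\eps$. After $r/2$ such successes, fewer than $\eta n/2$ vertices are uncovered. So at least $\eta n/2$ vertices remain uncovered with probability at most $2^r(D\eps)^{r/2}$.

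By \eqref{eq:spread}, in our process the sequence is poor with probability at most $(2L^D\sqrt{D\eps})^r\leq\mu^{2r}$. So with high probability there are fewer than $(\mu n/2)^r$ poor sequences, and \eqref{eq:few} holds.

Assume this, and suppose that some $F$ violates the lemma. Then at least $\mu n-n/L$ tame vertices $x\in X_i$ are reached and have $|C(x)\cap F|<\sigma|F|$. Each shares a parent with at most $D\Delta\leq D\eps n$ others. So they contain at least $(\mu n/2)^r$ sequences of $r$ distinct vertices with disjoint sets of parents. Since $r\sigma\leq1/2$, each such sequence leaves half of $F$ uncovered and is therefore poor. This is a contradiction.
\end{proof}

Let $\mathcal U$ be the family of all sets of size at least $\sqrt n$ which have the form $N(Q)\cap A\cap V_i$, where $|Q|\leq D+1$ and $A\in\{B,A_0,\dots,A_q\}$. Then $|\mathcal U|\leq n^{O(1)}$.

\begin{lemma}\label{lem:runs}
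With high probability, the process assigns an image to every vertex of $H$, and for every $U\in\mathcal U$ at most $|U|/4$ special vertices are mapped into $U$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cost} and Markov's inequality, with high probability we have $\sum_xw(x)^2\leq M^3n$ and $w(x)\leq\sqrt n$ for all $x$. Assume this, together with \eqref{eq:few} and the conclusion of Lemma \ref{lem:dist}.

\medskip
\noindent\emph{Claim.} The total cost of the special vertices is at most $n/100$.

\smallskip
\noindent\emph{Proof of Claim.} A vertex of $S$ which is not atypical has cost at most $2\delta^{-D}/\rho$. As $|S|\leq\rho^2n$, these vertices contribute at most $2\delta^{-D}\rho n$. We count the other special vertices.

At most $n/L$ of them are atypical vertices of $S$. By Lemma \ref{lem:orient}(4), at most $(D+1)n/(\sigma L)$ are endangered or have an endangered child. Each remaining special vertex $x\in X_i$ was reached in the second phase, at a time when $C(x)\setminus B$ had fewer than $\eta^2n$ free vertices. Let $F$ be the set of vertices of $V_i\setminus B$ which are free when the process ends or stops. They are free throughout the second phase. In all three cases $|X_i\setminus Y^-|\leq(1-3\eta)n$, so $|F|\geq\eta n$ by \ref{s:size}. Hence $|C(x)\cap F|<\eta^2n\leq\sigma|F|$, and there are at most $\mu n$ such $x$ in each part.

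Altogether we have counted at most $2k\mu n$ vertices. By the Cauchy--Schwarz inequality, their total cost is at most $\sqrt{2k\mu M^3}\,n$. The claim follows. $\Box$

\medskip
Fix $U\in\mathcal U$. At any time, let $h$ be the number of special vertices mapped into $U$ so far, and let $W$ be the total cost of all special vertices mapped so far. Given the past, a vertex $x$ is mapped into $U$ with probability at most $w(x)|U|/n$. Since $1+(e-1)p\leq e^{2p}$ for $p\geq0$, the quantity $\exp(h-2W|U|/n)$ is a supermartingale. So the probability that the process ends with $h>|U|/4$ and $W\leq n/100$ is at most $e^{-|U|/5}\leq e^{-\sqrt n/5}$. A union bound over $\mathcal U$ and the claim give the second assertion.

It remains to check that, on these events, the process does not stop. By Lemma \ref{lem:cost}, prudence never removes more than a quarter of a pool, so the process does not stop at an ordinary vertex. If $x$ is special, then its pool belongs to $\mathcal U$, because $w(x)\leq\sqrt n$. Only special vertices have been mapped into this pool, since either we are in the first phase or the pool lies in $B$. So at least three quarters of the pool is free, and at least half of it is in the list.
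\end{proof}

\subsection{Finding the switches}\label{sec:popular}

We now verify the last two conditions of Definition \ref{def:good}.

\begin{lemma}\label{lem:popular}
In cases \textup{(b)} and \textup{(c)}, the map $\phi$ satisfies \ref{g:pop} and \ref{g:all} with high probability.
\end{lemma}

\begin{proof}
Let $p=\rho^{2D}$ and $\tau=\sqrt n/\Delta\geq1/\eps$. Then $p\geq16\sigma$, so
\[
pb/8\geq\sigma^3\tau^2\geq\tau.
\]
Call a batch \emph{spoilt} if more than $pb/8$ of its vertices have a wild parent. By \eqref{eq:wild} and Markov's inequality, a given batch is spoilt with probability at most $8D^2M^2/(pL^2)\leq1/L$.

Consider a batch $Y'\subset Y_i$ and an index $\ell$ such that either $\ell=0$ or $Y'=Y_{i,\ell}$. Let $z\in V_i$ be a vertex which sees $A_\ell$. Let $x$ be a parent of a vertex of $Y'$. Then $x\in S$ and $A_\ell\subset A_{\ell(x)}$. We say that
\begin{itemize}
\item $x$ is \emph{deficient} if it is reached and $|C(x)\cap A_\ell\cap N(z)|<\delta^D\rho n$;
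\item $x$ \emph{misses} if its list contains at least $\rho^2n$ neighbours of $z$, but it receives an image outside $N(z)$.
\end{itemize}

Whatever the past, $x$ misses with probability at most $1-\rho^2$. The vertices of $Y'$ have disjoint sets of at most $D$ parents. So the number of them which have no parent that misses dominates $\mathrm{Bin}(b,p)$. This number is at least $pb/2$, except with probability at most $e^{-\tau}$.

Next, let $h=\lceil pb/8\rceil$. Choose $h$ vertices of $Y'$ and one parent of each. These $h$ parents have disjoint sets of parents, as $Y'$ has no conflicts. Since $z$ sees $A_\ell$, Lemma \ref{lem:dense} and \eqref{eq:spread} show that they are all tame and deficient with probability at most $(D\eps L^D)^h$. So the probability that at least $pb/8$ vertices of $Y'$ have a tame deficient parent is at most
\[
\binom bh(D^2\eps L^D)^h\leq\big(8eD^2\eps L^D/p\big)^h\leq e^{-\tau}.
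\]
Call $(Y',\ell,z)$ \emph{unlucky} if one of these two exceptional events occurs. This has probability at most $2e^{-\tau}$.

Suppose that the conclusion of Lemma \ref{lem:runs} holds, $Y'$ is not spoilt and $(Y',\ell,z)$ is not unlucky. Then at least $pb/4$ vertices $y\in Y'$ have no parent which is deficient or misses. Let $x$ be a parent of such a $y$. The set $C(x)\cap A_\ell\cap N(z)$ belongs to $\mathcal U$ and lies in the pool of $x$. So at least three quarters of it, and hence at least $\rho^2n$ neighbours of $z$, are in the list of $x$. As $x$ does not miss, $\phi(x)\in N(z)$. Thus $z\in C(y)$, and we have shown that
\begin{equation}\label{eq:served}
|Y'\cap Y(z)|\geq pb/4.
\end{equation}

To prove \ref{g:pop}, greedily fix in advance, for each $i$, a family of disjoint batches which covers at least half of $Y_i$. With high probability, at most a quarter of the batches in each family are spoilt. If $z\in V_i$ sees $A_0$, then the probability that $(Y',0,z)$ is unlucky for more than a quarter of the batches $Y'$ in the $i$th family is at most $8e^{-\tau}\leq8e^{-1/\eps}$. So with high probability this happens for at most $e^{-m}n$ vertices $z$. Every other vertex $z$ which sees $A_0$ satisfies \eqref{eq:served} for at least half of the batches in its family. Therefore $|Y(z)|\geq p\sigma n/16\geq\sigma^2n$. Together with \ref{s:see}, this gives \ref{g:pop}.

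To prove \ref{g:all}, assume that we are in case (c). Then $\Delta\leq\exp(\eps^{-c})\leq e^{m/3}$, so $n\leq\tau^2e^m$. For each $z\in V_i$, use \ref{s:see} to fix $\ell\in[q]$ such that $z$ sees $A_\ell$. The probability that some batch $Y_{i,\ell}$ is spoilt, or that one of the $kn$ triples $(Y_{i,\ell},\ell,z)$ is unlucky, is at most
\[
kq/L+2k\tau^2e^{m-\tau}.
\]
This tends to $0$ since $\tau\geq1/\eps$. So with high probability, \eqref{eq:served} gives
\[
|Y(z)|\geq\sigma^3n/\Delta^2\geq\sigma^3e^{-2m/3}n\geq2e^{-m}n
\]
for every $z$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}\label{sec:complete}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an outcome of the process which satisfies the conclusions of Lemmas \ref{lem:dist} and \ref{lem:runs}, and in cases (b) and (c) also that of Lemma \ref{lem:popular}. Every vertex $x$ is mapped to a free vertex of $C(x)$. So $\phi$ is a homomorphism which respects the parts and is injective on $S$ and on $V(H)\setminus Y^-$. In case (a) we have $Y^-=\emptyset$, and $\phi$ is an embedding.

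In cases (b) and (c), we check that $\phi$ is good. Condition \ref{g:inj} holds as $Y\subset S$, and \ref{g:dist} follows from Lemma \ref{lem:dist}. By \ref{g:dist} with $F=\phi(Y_i)$, at least $(\sigma-\mu)n\geq4\eta n$ vertices $y\in Y_i$ satisfy $|C(y)\cap\phi(Y_i)|\geq\sigma^2n$. We released the vertices for which this intersection is largest, so \ref{g:start} holds. Conditions \ref{g:pop} and \ref{g:all} are given by Lemma \ref{lem:popular}. Now Lemma \ref{lem:absorb} provides the embedding.
\end{proof}

\section{The proof of Theorem \ref{thm:lower}}\label{sec:lower}

The parameters of Section \ref{sec:proof} are no longer in use. We need one known result. By Friedman's theorem \cite{Fri08}, for every even $h\geq4$ and all large $t$ there is an $h$-regular graph on $t$ vertices in which all eigenvalues but the largest have absolute value at most $3\sqrt h$. Such a graph is connected. By the expander mixing lemma (see \cite{AS}), it has an edge between any two disjoint sets of size larger than $3t/\sqrt h$.

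\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $m=\lceil\eps^{-4}\rceil$ and let $n$ be a large multiple of $m2^{m+1}$. Give each vertex a type in $[m]\times\{\pm1\}\times\{\pm1\}^m$, so that all types occur equally often in each of $V_1$ and $V_2$. Join $u\in V_1$ of type $(i,a,f)$ to $v\in V_2$ of type $(j,b,g)$ if
\[
g_i=a\qquad\text{and}\qquad f_j=b.
\]
The resulting graph $G$ is $(n/4)$-regular and has an automorphism which swaps the parts.

We first check the densities. With $u$ and $v$ as above,
\[
4\cdot\mathbf 1_{uv\in E(G)}-1=ag_i+bf_j+abg_if_j.
\]
Let $s(u,v)$ be the first or the third term on the right. If the types of $u$ and $u'$ have different first coordinates, then $\sum_{v\in V_2}s(u,v)s(u',v)=0$. So for $A\subset V_1$ and $B\subset V_2$, the Cauchy--Schwarz inequality gives
\[
\Big(\sum_{u\in A,\,v\in B}s(u,v)\Big)^2\leq|B|\sum_{v\in V_2}\Big(\sum_{u\in A}s(u,v)\Big)^2\leq\frac{|A||B|n^2}{m}.
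\]
If $|A|,|B|\geq\eps n$, this is at most $(\eps|A||B|)^2$. By symmetry, the same bound holds for the second term. Hence the density between $A$ and $B$ is within $\eps$ of $1/4$.

Let $V(i,a)$ be the set of vertices of $V_1$ whose type begins with $(i,a)$. Both obstructions come from the fact that a vertex of $V(i,1)$ and a vertex of $V(i,-1)$ have no common neighbour.

For (i), let $\alpha=2^{-m}/(2m)$, $h=16/\alpha^2$ and $t=\lfloor2(1-2^{-m-2})n/h\rfloor$. Let $\Gamma$ be an $h$-regular graph on $t$ vertices as above, and let $H$ be obtained by subdividing each edge of $\Gamma$ once. Then $H$ is $2$-degenerate and has maximum degree $h\leq\exp(\eps^{-5})$. Its parts have sizes $t$ and $ht/2$, and
\[
(1-2^{-m-1})n<ht/2\leq(1-2^{-m-2})n\leq(1-\exp(-\eps^{-5}))n.
\]
Suppose that $G$ contains $H$. Since $H$ is connected, we may assume that $V(\Gamma)\subset V_1$. For each $i$, no edge of $\Gamma$ joins $V(i,1)$ to $V(i,-1)$. So there is a sign $g_i^*$ such that $V(i,g_i^*)$ contains at most $\alpha t$ vertices of $\Gamma$. The $2^{-m}n$ vertices of $V_2$ whose type ends with $g^*$ have all their neighbours in $\bigcup_iV(i,g_i^*)$. This union spans at most $m\alpha ht/2\leq2^{-m-1}n$ edges of $\Gamma$. Hence at least $2^{-m-1}n$ vertices of $V_2$ are not used by $H$, which contradicts the lower bound on $ht/2$.

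For (ii), take a tree whose root has $\lfloor\sqrt n\rfloor$ children and $(1-\frac1{2m})n$ grandchildren, shared as evenly as possible among the children. For large $n$ its maximum degree is at most $\sqrt n$, and its parts have size at most $(1-\eps^5)n$. If $G$ contains this tree, we may assume that the root lies in some $V(i,a)$. Then the root and its grandchildren all lie in $V_1\setminus V(i,-a)$. This set has only $(1-\frac1{2m})n$ vertices, a contradiction.
\end{proof}

\section{Concluding remarks}

In Theorem \ref{thm:Lee}, the parameter $\eps$ does not depend on $d$, whereas our $\eps_0$ does. This dependence cannot be avoided once the bandwidth condition is dropped. Take $G$ and $m$ from Section \ref{sec:lower}, let $d=10m$, and let $t$ be the largest integer with $\binom td\leq2n/3$. The incidence graph between a $t$-element set and its $d$-element subsets is connected and $d$-degenerate, and has maximum degree $o(n)$. If $G$ contained it, we could assume that some $V(i,a)$ contains at least $t/(2m)$ of the $t$ elements. All but a proportion of at most $e^{-5}$ of the $d$-sets contain one of these elements, and so more than $n/2$ of them do. But only $n/2$ vertices of $G$ have a neighbour in $V(i,a)$.

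Our results determine the three regimes up to the exponent $c$, but they do not determine this exponent. Since the number $s$ in Lemma \ref{lem:safe} has a factor $\delta^{-D}$, the value we obtain is exponentially small in $d$.

\begin{problem}
For fixed $k$ and $\delta$, what is the largest exponent $c=c(d)$ for which Theorem \ref{thm:main}\textup{(c)} holds? In particular, can one take $c=\Omega(1/d)$?
\end{problem}

It would also be useful to have a version of Theorem \ref{thm:main} which allows image restrictions, and in which $\eps$ depends on the maximum degree of the reduced graph rather than on its number of vertices.

\end{document}
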